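\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note*}{Note}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf Universality for the expected face numbers and volume of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the convex hull $K_N$ of $N$ independent samples from an arbitrary log-concave probability measure $\mu$ on $\R^n$ with the Gaussian polytope $G_N$. If $\ln N=o(n)$, then the expected numbers of $j$-faces of $K_N$ and $G_N$ agree up to a factor $e^{o(n)}$, uniformly in $j$ and $\mu$. The same is true for the expected volumes when $\mu$ is isotropic, and for the probabilities that $k$ given points fail to span a face when $k\to\infty$. In particular, the neighborliness curve of Donoho and Tanner is valid for all log-concave measures. The proof rests on the fact that the principal radii of curvature at any point of a section of the lift zonoid of $\mu$ are, for the most part, nearly equal.
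\end{abstract}

\section{Introduction}\label{s1}

We ask to what extent a high-dimensional random polytope depends on the distribution of its vertices. Fix a log-concave probability measure $\mu$ on $\R^n$, draw $N>n$ independent points $X_1,\dots,X_N$ from it, and set
$$K_N={\rm conv}\{X_1,\dots,X_N\}.$$
We write $f_j(K_N)$ for the number of $j$-dimensional faces of $K_N$ and $|K_N|$ for its volume. When $\mu$ is the standard Gaussian measure $\gamma_n$ we denote the polytope by $G_N$.

Brazitikos, Giannopoulos and Pafis \cite{BGP} studied the value of $N$ at which $\E[\mu(K_N)]$ passes from $0$ to $1$. By Efron's identity $\E f_0(K_N)=N(1-\E[\mu(K_{N-1})])$, this is also the threshold at which the sample points cease to be vertices. It is at least exponential in $n$ and it depends on $\mu$ through the Cram\'er transform. For smaller $N$ almost all points are vertices, but the faces of higher dimension have a rich behaviour, which has been computed precisely for $G_N$ and for some other rotationally invariant models. Our main result shows that, on the exponential scale, these computations are valid for every log-concave measure and every subexponential $N$.

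In the statements below $\alpha,C,n_0,k_0>0$ are absolute constants, $n\gr n_0$, and
$$\Err(n,L)=n^{1-\alpha}L^{\alpha}+L .$$
Note that $\Err(n,\ln N)=o(n)$ exactly when $\ln N=o(n)$.

\begin{theorem}\label{th:faces}
Let $\mu$ be a log-concave probability measure on $\R^n$. For all $N>n$ and $0\ls j\ls n-1$,
$$\big|\ln\E f_j(K_N)-\ln\E f_j(G_N)\big|\ls C\,\Err(n,\ln N).$$
\end{theorem}

No symmetry, smoothness or independence of coordinates is assumed. For example, the Gaussian formula of B\"or\"oczky, Lugosi and Reitzner \cite{BLR},
\begin{equation}\label{eq:BLR}
\E f_{n-1}(K_N)=\Big((4\pi+o(1))\ln\frac Nn\Big)^{\frac{n-1}2},
\end{equation}
now holds for all log-concave measures when $N/n\to\infty$ and $\ln N=o(n)$. For $Cn\ls N\ls e^{3n}$ we get that $(\E f_{n-1}(K_N))^{1/n}$ is of order $\sqrt{\ln (N/n)}$. The best previous result, due to Brazitikos and Pafis \cite{BP}, gives this order for one exponentially large value of $N$ that depends on $\mu$. At $N=\lfloor e^n\rfloor$ the difference in Theorem~\ref{th:faces} can be of order $n$ (Remark~\ref{rem:sharp}).

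The second result concerns the volume.

\begin{theorem}\label{th:volume}
Let $\mu$ be a log-concave probability measure on $\R^n$. For all $N>n$,
$$\Big|\ln\E|K_N|-\tfrac12\ln\det\Cov(\mu)-\ln\E|G_N|\Big|\ls C\,\Err(n,\ln N).$$
\end{theorem}

If $\mu_K$ is the uniform measure on a convex body $K$ with isotropic constant $L_K$, this evaluates the expected measure of \cite{BGP} in the whole subexponential range:
$$\big(\E[\mu_K(K_N)]\big)^{1/n}=(1+o(1))\,L_K\,(\E|G_N|)^{1/n}.$$
To this accuracy, the classical problem of finding the body that maximizes the left-hand side is therefore the problem of maximizing $L_K$. According to the recent preprint \cite{OAI}, which we do not use, the latter is solved by the simplex.

Next, let $q(\mu;N,k)$ be the probability that $X_1,\dots,X_k$ are not the vertices of a face of $K_N$. For $k=1$ this is $\E[\mu(K_{N-1})]$. Theorem~\ref{th:faces} says nothing about $q$ when $q$ is small, but this is also universal once $k$ is large.

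\begin{theorem}\label{th:missing}
Let $\mu$ be a log-concave probability measure on $\R^n$. If $k_0\ls k\ls n\ls N-2$, then
$$\big|\ln q(\mu;N,k)-\ln q(\gamma_n;N,k)\big|\ls C\big(\Err(n,\ln N)+nk^{-\alpha}\big).$$
\end{theorem}

Since the exponent of $q$ is preserved, we can afford a union bound over all $k$-sets. Let $\rho_S^+$ be the strong threshold function of Donoho and Tanner, recalled in Section~\ref{s2}.

\begin{corollary}\label{cor:DT}
Let $\delta\in(0,1)$, $0<\rho<\rho_S^+(\delta)$ and $n/N\to\delta$. There is $c(\delta,\rho)>0$ such that, for all large $n$ and every log-concave probability measure on $\R^n$, with probability at least $1-e^{-c(\delta,\rho)n}$ every set of at most $\rho n$ sample points spans a face of $K_N$.
\end{corollary}

The main difficulty is that these expectations are integrals, over all hyperplanes, of $n$-th powers. An exponentially small set of directions in which $\mu$ is far from Gaussian could dominate them, so the central limit theorem for typical marginals is not enough. In Section~\ref{s3} we prove an estimate that holds in \emph{every} direction: most eigenvalues of the covariance matrix of a hyperplane section of an isotropic $\mu$ are close to $1$. Here we use the recent solution of the Kannan--Lov\'asz--Simonovits conjecture. Section~\ref{s4} contains a local limit estimate whose error per coordinate does not depend on the dimension. In Section~\ref{s5} we observe that these covariance matrices are, up to a scalar, the matrices of radii of curvature of the sections of the lift zonoid of $\mu$. The Aleksandrov--Fenchel inequalities then control the exceptional directions, and Theorem~\ref{th:volume} follows. Section~\ref{s6} deals with the Radon partition of the projected vertices of a facet. In Section~\ref{s7} we express all face numbers through facets and Radon partitions, and complete the proofs.

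\section{Notation, background and related work}\label{s2}

We use $|\cdot|$ for the Euclidean norm and for volume. The unit ball $B_2^n$ has volume $\omega_n$, and $\sigma$ is the uniform probability measure on $S^{n-1}$. All constants $c,C,C_1,\dots$, and those implied by $O(\cdot)$, are absolute. A term $O(\cdot)$ may have either sign. The exponent $\alpha\in(0,\frac1{20}]$ is decreased finitely many times; up to constants this only weakens earlier statements. Log-concave measures are always full-dimensional, and isotropic means centered with identity covariance matrix. Our general references are \cite{BGVV} and \cite{Sch}.

\subsection{Entropy and concentration}

Let $X$ be a log-concave random vector in $\R^d$ with density $e^{-\psi}$, covariance matrix $A$ and entropy $\Ent(X)=\E\psi(X)$. Then (see \cite{FMW})
\begin{gather}
\min\psi\ls\psi(\E X)\ls\Ent(X)\ls\min\psi+d,\label{eq:ent}\\
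\ln\E\exp\big(a(\psi(X)-\Ent(X))\big)\ls da^2\qquad(|a|\ls 1/2).\label{eq:FMW}
\end{gather}
The slicing theorem of Klartag and Lehec \cite{KL} and the maximality of Gaussian entropy give
\begin{equation}\label{eq:slicing}
\tfrac12\ln\det A-Cd\ls\min\psi\ls\Ent(X)\ls\tfrac12\ln\det(2\pi eA).
\end{equation}
The Kannan--Lov\'asz--Simonovits conjecture, now a theorem (see \cite[Theorem~1.1]{BKL} and \cite{BK}), states that if $X$ is isotropic then
\begin{equation}\label{eq:KLS}
{\rm Var}\,F(X)\ls C_0\,\E|\nabla F(X)|^2
\end{equation}
for all smooth $F$, with $C_0$ absolute. It implies exponential concentration of Lipschitz functions. In particular, for every orthogonal projection $P$ of rank $l$, every $z$, and all $s>0$ and $r\gr1$,
\begin{equation}\label{eq:conc}
\Prob(|PX-z|\ls\sqrt l-s)+\Prob(|PX|\gr\sqrt l+s)\ls Ce^{-cs},\qquad (\E|PX|^r)^{1/r}\ls\sqrt l+Cr.
\end{equation}
An isotropic log-concave density on $\R$ is bounded by $1$, gives mass at least $1/e$ to each side of the origin, and is at least $ct(1-t)$ at its $t$-quantile (see \cite{LV}).

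We also need a standard gradient bound; estimates of this kind are studied in \cite{EGT}.

\begin{lemma}\label{lem:grad}
{\rm(i)} If $e^{-\psi}$ is an isotropic log-concave density on $\R^d$, then $\psi\ls\min\psi+10d$ on $\frac14B_2^d$.

{\rm(ii)} Let $g$ be a probability density on $\R^d$ proportional to $e^{-\psi}$, where $\psi$ is smooth and convex and $\psi\ls\min\psi+B$ on $\frac14B_2^d$. Then, for every unit vector $v$,
$$\int_{v^\perp}\max_{s\in\R}g(x+sv)\,dx\ls4(B+d).$$
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ent} and Markov's inequality, the convex set $\{\psi\ls\min\psi+10d\}$ has measure at least $0.9$. A half-space that meets $\frac14B_2^d$ has measure at least $\frac1e-\frac14>0.1$. The claim follows by separation.

(ii) By convexity, $\langle\nabla\psi(x),z-x\rangle\ls B$ for $|z|\ls\frac14$, and so $\frac14|\nabla\psi(x)|\ls B+\langle\nabla\psi(x),x\rangle$. Integration by parts gives $\int|\nabla g|\ls4(B+d)$. Finally, $\max_sg(x+sv)\ls\int|\partial_vg(x+sv)|\,ds$.
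\end{proof}

Call a log-concave measure \emph{regular} if it is the convolution of a compactly supported probability measure with a non-degenerate Gaussian. Its density is then smooth and positive, and all its derivatives decay rapidly. Regularity is preserved by marginals and by products with Gaussian measures. Every log-concave measure is a limit in total variation of regular ones with uniformly exponential tails, and the quantities in our theorems converge along such a sequence. By affine invariance, we assume from now on that $\mu$ is regular and isotropic.

\subsection{Earlier results}

The threshold problem for the expected measure goes back to Dyer, F\"uredi and McDiarmid \cite{DFM}. For its development after \cite{BGP} see \cite{BC,GT,Paf}.

Affentranger and Schneider \cite{AS} expressed the expected face numbers of a random projection of a regular simplex through its angles. By a theorem of Baryshnikov and Vitale \cite{BV}, these are the expected face numbers of $G_N$. Their high-dimensional asymptotics were found by Vershik and Sporyshev \cite{VS} and by Donoho and Tanner \cite{DT1,DT2}. For facets see \cite{BLR} and, for points on the sphere, \cite{BO}. Donoho and Tanner define an explicit function $\rho_S^+$ and prove (see \cite[Section~2.2]{DT2}) that
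\begin{equation}\label{eq:DT}
\binom Nk q(\gamma_n;N,k)\ls e^{-c(\delta,\rho)n}\quad\text{for large $n$, if }\ n/N\to\delta,\ \ k/n\to\rho<\rho_S^+(\delta).
\end{equation}
In \cite{DT3} they observed numerically that the face counts of many other ensembles follow the Gaussian ones. For matrices with independent entries, universality of the weak threshold, which concerns a typical $k$-set, was proved in \cite{BLM} and \cite{OT}. Those results do not determine the exponential rates of $q$ and $1-q$.

For general log-concave measures the known estimates contain unspecified constants. Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} obtained neighborliness of order $cn/\ln^2(2N/n)$. The work of Dafnis, Giannopoulos and Tsolomitis \cite{DGT}, combined with the slicing theorem, determines $|K_N|^{1/n}$ up to an absolute factor for $Cn\ls N\ls e^n$. The closest work to ours is \cite{BP}. There, the Blaschke--Petkantschin formula and the slicing theorem are used to show that $\E f_{n-1}(K_N)\ls C^nNn^{(n-3)/2}$ for $N\gr2n$, and that $\E f_{n-1}(K_N)\gr(cn)^{n/2}$ for some $N=\lceil e^Tn^{3/2}\rceil$ with $T\in[n,2n]$. We start from the same integral formula.

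\section{Estimates for the covariance of caps and sections}\label{s3}

For $t\in(0,1)$ we set
$$L(t)=\ln\frac n{t(1-t)}.$$

\begin{theorem}\label{th:cov}
Let $t\in(0,1)$ and $L=L(t)$. Let $\nu$ be $\mu$ conditioned either on a half-space of measure at least $t$, or on the boundary hyperplane of a half-space of measure $t$. Then the eigenvalues $a_i$ of $\Cov(\nu)$, computed within the hyperplane in the second case, satisfy
$$\sum_i|\ln a_i|\ls C(n^{3/4}L^{1/4}+L).$$
\end{theorem}

Let $X\sim\mu$ and $Y\sim\nu$. We show that the noisy projections of $X$ and $Y$ have almost the same entropy, and then that this entropy detects the covariance. Below, $E$ is a subspace of dimension $k\gr1$, parallel to the hyperplane in the second case. We write $P$ for the projection onto $E$ and $G$ for an independent standard Gaussian vector in $E$.

\begin{lemma}\label{lem:entropy}
For every $r\gr0$ we have $|\Ent(PY+rG)-\Ent(PX+rG)|\ls C(\sqrt{kL}+L)$.
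\end{lemma}

\begin{proof}
In the first case let $e^{-\psi}$ be the density of $W=PX+rG$ and let $\rho$ be that of $PY+rG$. Then $\rho\ls e^{-\psi}/t$. Hence $0\ls\int\psi\rho-\Ent(\rho)\ls L$, and by \eqref{eq:FMW}
\begin{equation}\label{eq:tilt}
\int e^{a(\psi-\Ent(W))}\rho\ls e^{CL+Cka^2}\qquad(|a|\ls1/2).
\end{equation}
Jensen's inequality with $a=\pm\min\{1/2,\sqrt{L/k}\}$ gives $|\int\psi\rho-\Ent(W)|\ls C(\sqrt{kL}+L)$, as required.

In the second case let the hyperplane be $\{\langle x,u\rangle=b\}$ with $|u|=1$. Set $W'=(PX+rG)/\sqrt{1+r^2}$ and $W=(W',\langle X,u\rangle)$. Then $W$ is isotropic and log-concave, with a smooth density $e^{-\psi}$ on $E\times\R$. The density of $(PY+rG)/\sqrt{1+r^2}$ is $\rho=e^{-\psi(\cdot,b)}/\theta$, where $\theta\in[ct(1-t),1]$ is the density of $\langle X,u\rangle$ at $b$. So $\Ent(\rho)=\int\psi(\cdot,b)\rho+O(L)$. Lemma~\ref{lem:grad}, applied to $(1-a)\psi$, shows that
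$$\int_Ee^{-(1-a)\psi(x,b)}dx\ls Cn\int_{E\times\R}e^{-(1-a)\psi}\qquad(|a|\ls1/2).$$
Thus \eqref{eq:tilt} holds again, and $|\Ent(\rho)-\Ent(W)|\ls C(\sqrt{kL}+L)$.

Finally, $\Ent(W)-\Ent(W')$ is the conditional entropy of $\langle X,u\rangle$ given $W'$, which is at most $\frac12\ln(2\pi e)$. By Lemma~\ref{lem:grad} the maximum of the conditional density has expectation at most $Cn$, so this conditional entropy is at least $-\ln(Cn)$.
\end{proof}

For a random vector $W$ in $E$ and $s>0$, let
$$\mathcal I_s(W)=\Ent(W+G/\sqrt s)-\Ent(G/\sqrt s)$$
be the mutual information between $W$ and $\sqrt sW+G$. The use of the Poincar\'e inequality in the next lemma is known in information theory; compare \cite{KO}.

\begin{lemma}\label{lem:channel}
Let $W$ be log-concave and $b>0$. If $\Cov(W)\ls b\,{\rm Id}$, then $\mathcal I_s(W)\ls ksb/2$. If $\Cov(W)\gr b\,{\rm Id}$, then $\mathcal I_s(W)\gr\frac12ksb(1-C_0sb)$.
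\end{lemma}

\begin{proof}
The first claim follows from the maximality of Gaussian entropy. For the second, assume that $W$ is centered and let $W_0=\Cov(W)^{-1/2}W$. Applying the contraction $\sqrt b\,\Cov(W)^{-1/2}$ to $\sqrt sW+G$ and adding independent Gaussian noise, we obtain $\sqrt{sb}\,W_0+G'$ with $G'$ standard Gaussian. This cannot increase mutual information, so we may assume that $W$ is isotropic and $b=1$.

Fix a unit vector $\theta$. Let $\phi(y)=\E[\langle W,\theta\rangle\mid\sqrt sW+G=y]$, $v=\E\phi(\sqrt sW+G)^2$ and $F(x)=\E\phi(\sqrt sx+G)$. Since $\nabla F(x)=\sqrt s\,\E[G\phi(\sqrt sx+G)]$, we have $\E|\nabla F(W)|^2\ls sv$. By \eqref{eq:KLS},
$$v=\E[\langle W,\theta\rangle F(W)]\ls\sqrt{C_0sv},$$
so $v\ls C_0s$. Summing over an orthonormal basis gives $\E|W-\E[W\mid\sqrt sW+G]|^2\gr k(1-C_0s)$. The left-hand side equals $2\frac d{ds}\mathcal I_s(W)$ by \cite{GSV}, and we integrate in $s$.
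\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cov}]
Let $0<\delta\ls1$. Take for $E$ the span of the eigenvectors with $a_i\gr e^\delta$, or of those with $a_i\ls e^{-\delta}$. With $s=\delta/(20C_0)$, the two lemmas give
$$ck\delta^2\ls|\mathcal I_s(PY)-\mathcal I_s(PX)|\ls C(\sqrt{kL}+L),$$
and hence $k\ls CL\delta^{-4}$. It follows that
$$\sum_i\min\{|\ln a_i|,1\}\ls\int_0^1\min\{n,CL\delta^{-4}\}\,d\delta\ls Cn^{3/4}L^{1/4}.$$
Now take $\delta=1$, so that $k\ls CL$. The numbers $\ln a_i$ that belong to $E$ have the same sign. By \eqref{eq:slicing} and Lemma~\ref{lem:entropy} with $r=0$, their sum is $2(\Ent(PY)-\Ent(PX))+O(k)=O(L)$.
\end{proof}

\section{A local limit estimate}\label{s4}

The point of the next theorem is that the number of summands need not be large compared with the dimension.

\begin{theorem}\label{th:local}
Let $Y_1,\dots,Y_m$ be independent copies of an isotropic log-concave vector in $\R^d$. Let $\lambda\in\R^m$ satisfy $|\lambda|=1$ and $\max_i|\lambda_i|\ls\eta$. Then the density $g_\lambda$ of $\sum\lambda_iY_i$ satisfies
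$$e^{-C\eta^\alpha d}\ls(2\pi)^{d/2}g_\lambda(0)\ls(2\pi)^{d/2}\|g_\lambda\|_\infty\ls e^{C\eta^\alpha d}.$$
\end{theorem}

By \eqref{eq:ent} and \eqref{eq:slicing} we may assume, here and in the next lemma, that $\eta$ is smaller than an absolute constant. For an isotropic vector $U$ let $D(U)=\Ent(\gamma_d)-\Ent(U)$. This is its relative entropy with respect to $\gamma_d$.

\begin{lemma}\label{lem:clt}
There is an absolute constant $\kappa>0$ such that $D(\sum\lambda_iY_i)\ls C\eta^\kappa d$.
\end{lemma}

\begin{proof}
Ball and Nguyen \cite[Theorem~1]{BN} proved that independent copies $U,U'$ of an isotropic log-concave vector obeying \eqref{eq:KLS} satisfy
$$D\Big(\frac{U+U'}{\sqrt2}\Big)\ls\Big(1-\frac1{4(1+C_0)}\Big)D(U).$$
Since $D(Y_1)\ls Cd$, we get $D(M^{-1/2}(Y_1+\dots+Y_M))\ls CM^{-c}d$ when $M$ is a power of $2$.

Choose such an $M$ in $[\frac1{2\eta},\frac1\eta]$ and let $\delta=\sqrt\eta$. Sort the non-zero $\lambda_i$ into classes according to their sign and to the interval $((1-\delta)^{l+1}\eta,(1-\delta)^l\eta]$ that contains $|\lambda_i|$. Split each class into groups of size $M$ and fewer than $M$ remaining indices. The remaining indices carry at most $2M\eta^2/\delta\ls2\delta$ of $\sum\lambda_i^2$.

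Consider a group $T$, say with $\lambda_i\in((1-\delta)a,a]$. Let $V=\sum_T\lambda_iY_i$ have density $e^{-\psi}$, and let $V'=(1-\delta)a\sum_TY_i$. Since the $Y_i$ are independent and centered, $V'$ is dominated by $V$ in the convex order. As in \cite{Yu}, this gives $\Ent(V')\ls\E\psi(V')\ls\E\psi(V)=\Ent(V)$. The entropy power inequality, applied to the sums over all groups, now yields
$$\exp\Big(-\frac2dD\Big(\sum\lambda_iY_i\Big)\Big)\gr(1-2\delta)(1-\delta)^2e^{-CM^{-c}},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $M=\lfloor\eta^{-\kappa'}\rfloor$, where $\kappa'>0$ is a small absolute constant. Split the indices into $M$ blocks on which the sums $w_j$ of the $\lambda_i^2$ lie in $[\frac1{2M},\frac2M]$. Then $\sum\lambda_iY_i=\sum_j\sqrt{w_j}\,U_j$, where the $U_j$ are independent, isotropic and log-concave. By Lemma~\ref{lem:clt} and the choice of $\kappa'$,
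$$D(U_j)\ls C(\eta\sqrt{2M})^\kappa d\ls M^{-4}d.$$

\emph{Upper bound.} Let $r_j=1/(1-w_j)$. By the sharp Young inequality \cite{BL}, the ratio $\|\phi_1*\dots*\phi_M\|_\infty/\prod\|\phi_j\|_{r_j}$ is maximized by the centered Gaussian densities with covariances $w_j{\rm Id}$. Let $u_j$ be the density of $U_j$ and $\phi$ that of $\gamma_d$. We obtain
$$(2\pi)^{d/2}\|g_\lambda\|_\infty\ls\prod_j\frac{\|u_j\|_{r_j}}{\|\phi\|_{r_j}}.$$
By \eqref{eq:FMW}, $r_j\ln\|u_j\|_{r_j}\ls-(r_j-1)\Ent(U_j)+d(r_j-1)^2$. By Jensen's inequality, $r_j\ln\|\phi\|_{r_j}\gr-(r_j-1)\Ent(\gamma_d)$. So the logarithm of the product is at most $\sum_j(w_jD(U_j)+Cdw_j^2)\ls Cd/M$.

\emph{Lower bound.} By Talagrand's inequality \cite{Tal} there are maps $T_j$ that push $\gamma_d$ forward to the law of $U_j$ and satisfy $\int|T_j(x)-x|^2d\gamma_d\ls2M^{-4}d$. Let $\delta=M^{-1/2}$ and $v=(\sqrt{w_j})_j$. Let $R_0={\rm Id}-(1-\delta^2)vv^{\sf T}$, let $\Lambda$ be its diagonal part, and put $R=\Lambda^{-1/2}R_0\Lambda^{-1/2}$. Then $R$ has unit diagonal. Since $|\Lambda^{-1/2}v-v|\ls C/M$ and $-\ln(1-x)\gr x$, we have
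$$\langle Rv,v\rangle^{1/2}\ls\delta+C/M,\qquad\ln\det R\gr\ln\delta^2+1-\delta^2.$$

Let $(\Gamma_1,\dots,\Gamma_M)$ be centered Gaussian with covariance $R\otimes{\rm Id}_d$, and set $S=\sum v_jT_j(\Gamma_j)$. Each $\Gamma_j$ has law $\gamma_d$. Therefore $\E S=0$ and
$$(\E|S|^2)^{1/2}\ls\sqrt d\,\big(\delta+C/M+\sqrt{2M}\,M^{-2}\big)\ls\sqrt d\,\delta(1+C\delta).$$
The relative entropy of $(\Gamma_j)_j$ with respect to $\gamma_{Md}$ is $-\frac d2\ln\det R$, and it bounds the relative entropy of $S$ with respect to $g_\lambda$. Since $-\ln g_\lambda$ is convex,
$$-\ln g_\lambda(0)\ls-\E\ln g_\lambda(S)\ls\Ent(S)-\frac d2\ln\det R\ls\frac d2\ln(2\pi)+C\delta d.$$
In the last step we used $\Ent(S)\ls\frac d2\ln(2\pi e\,\E|S|^2/d)$.
\end{proof}

\section{Sections of the lift zonoid and the expected volume}\label{s5}

For $u\in S^{n-1}$ and $t\in(0,1)$ let $H^+_{u,t}=\{\langle x,u\rangle\gr b_u(t)\}$ be the half-space of measure $t$ in the direction $u$. Let $I_u(t)$ be the density of $\langle X,u\rangle$ at $b_u(t)$. Let $\nu_{u,t}$ be $\mu$ conditioned on $\partial H^+_{u,t}$, and let $A_u(t)$ be its covariance matrix on $u^\perp$. The convex bodies
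$$Z_t=\Big\{\int x\,\theta(x)\,d\mu(x):\ 0\ls\theta\ls1,\ \int\theta\,d\mu=t\Big\}$$
are the sections of the lift zonoid of $\mu$ \cite{KM}, and $Z_t/t$ is known as a metronoid or Ulam floating body \cite{HSW}. The support function of $Z_t$ is
\begin{equation}\label{eq:support}
h_t(u)=\int_{H^+_{u,t}}\langle x,u\rangle\,d\mu=\min_{b\in\R}\big(tb+\E(\langle X,u\rangle-b)_+\big).
\end{equation}
Its gradient is $\nabla h_t(u)=\int_{H_{u,t}^+}x\,d\mu$. When $u$ moves in a direction $v\perp u$, the derivative of $b_u(t)$ is $\int\langle x,v\rangle\,d\nu_{u,t}$. Hence
\begin{equation}\label{eq:dupin}
\partial_th_t(u)=b_u(t),\qquad\partial_t^2h_t(u)=-\frac1{I_u(t)},\qquad\nabla^2h_t(u)|_{u^\perp}=I_u(t)A_u(t).
\end{equation}
The last identity is a form of Dupin's classical theorem on the surface of buoyancy.

For $\mu=\gamma_n$ we have $A_u(t)={\rm Id}$, $I_u=I$ and $Z_t=I(t)B_2^n$, where $I$ is the Gaussian isoperimetric function. Recall that $I''=-1/I$, that $I(t)$ is of order $t\sqrt{\ell}$ for $t=e^{-\ell}\ls\frac12$, and that $I(t)=t\sqrt{2\ell}\,(1+O(\ln\ell/\ell))$ as $\ell\to\infty$.

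\begin{theorem}\label{th:zonoid}
For every $t\in(0,1)$,
$$|Z_t|=\omega_nI(t)^ne^{O(\Err(n,L(t)))},\qquad\int_{S^{n-1}}I_u(t)^{n-1}\sqrt{\det A_u(t)}\,d\sigma(u)=I(t)^{n-1}e^{O(\Err(n,L(t)))}.$$
\end{theorem}

Both statements are invariant under $t\mapsto1-t$, so we fix $t\ls\frac12$ and write $L=L(t)$ and $\Err=\Err(n,L)$. Let $S_j(t,u)$ be the normalized $j$-th elementary symmetric function of the eigenvalues of $I_u(t)A_u(t)$, which are the principal radii of curvature of $Z_t$. For every convex body $K$ and $1\ls j\ls n$ we have the mixed volume formula
\begin{equation}\label{eq:mixed}
V(K,Z_t[j-1],B_2^n[n-j])=\omega_n\int h_K(u)S_{j-1}(t,u)\,d\sigma(u).
\end{equation}
Set $Q_j(t)=\big(V(Z_t[j],B_2^n[n-j])/\omega_n\big)^{1/j}$. Then $Q_j^j=\int S_j\,d\sigma$ for $j<n$, and $Q_1\gr\dots\gr Q_n$ by Aleksandrov's inequalities.

On $[t/n,1-t/n]$ we have $L(s)\ls2L$. By Theorem~\ref{th:cov}, with $\eps=C\Err/n$,
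\begin{equation}\label{eq:umbilic}
e^{-\eps n}I_u(s)^j\ls S_j(s,u)\ls e^{\eps n}I_u(s)^j\qquad(t/n\ls s\ls1-t/n,\ \ j\ls n-1).
\end{equation}
Moreover, $h_{1/2}(u)=\frac12\E|\langle X,u\rangle-b_u(1/2)|\gr\frac18$, because the density of $\langle X,u\rangle$ is at most $1$. By concavity $h_t\gr t/4$, so \eqref{eq:mixed} gives
\begin{equation}\label{eq:surface}
Q_n(t)^n\gr\tfrac t4\,Q_{n-1}(t)^{n-1}.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $Q_n(t)^n\ls I(t)^ne^{C\Err}$.
\end{lemma}

\begin{proof}
Write $t=e^{-\ell}$ and suppose first that $\ell\ls n^{1/5}$. Let $G\sim\gamma_n$ and $g\sim\gamma_1$ be independent of $X$, and let $r=\sqrt n+n^{1/4}$. By \eqref{eq:support}, for every $b\gr0$,
$$Q_1(t)\,\E|G|=\E h_t(G)\ls tb+\E(|X|g-b)_+\ls tb+\E(rg-b)_++\E(|X|-r)_+.$$
The minimum over $b\gr0$ of the sum of the first two terms is $rI(t)$. The last term is at most $Ce^{-cn^{1/4}}$ by \eqref{eq:conc}. Since $\E|G|\gr\sqrt{n-1}$, we get $Q_n\ls Q_1\ls(1+Cn^{-1/4})I(t)$.

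Now let $\ell>n^{1/5}$ and $m=\lceil n/(2\ell)\rceil$. The bodies $Z_s/s$ shrink continuously to $\{0\}$ as $s$ increases to $1$. So each non-zero $x\in Z_t/t$ lies on the boundary of some $Z_s/s$ with $s\gr t$. That is, $x$ is the barycenter of the conditional measure $\nu$ on a half-space of measure at least $t$. Since $\mu\gr t\nu$, the density of $(X_1+\dots+X_m)/m$ at $x$ is at least $t^m$ times the corresponding density for $\nu$. By Theorem~\ref{th:cov}, and by Theorem~\ref{th:local} applied to the isotropic image of $\nu$, it is at least
$$t^m(m/2\pi)^{n/2}\exp\big(-C\Err-Cnm^{-\alpha/2}\big).$$
We integrate over $x\in Z_t/t$ and use $n/2\ls m\ell\ls n/2+\ell$. After halving $\alpha$ we get
$$|Z_t/t|\ls(4\pi e\ell/n)^{n/2}e^{C\Err}\ls\omega_n(2\ell)^{n/2}e^{C'\Err}.$$
Finally, $(2\ell)^{n/2}=(I(t)/t)^ne^{O(n\ln\ell/\ell)}$ and $n\ln\ell/\ell\ls C\Err$.
\end{proof}

For the lower bound we show that an intermediate quermassintegral is an approximate supersolution of the Gaussian equation $I''=-1/I$.

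\begin{lemma}\label{lem:lower}
We have $Q_{n-1}(t)^{n-1}\gr I(t)^{n-1}e^{-C\Err}$.
\end{lemma}

\begin{proof}
Let $j=\lfloor n/2\rfloor$, $J=Q_j$ and $\tau=t/n$. Fix $s_0\in(\tau,1-\tau)$ and define
$$F(s)=J(s_0)^{1-j}\int h_s(u)S_{j-1}(s_0,u)\,d\sigma(u).$$
By \eqref{eq:mixed} and the Aleksandrov--Fenchel inequality, $F\gr J$, with equality at $s_0$.

In this paragraph all quantities are evaluated at $s_0$. Let $\tilde\sigma$ be the probability measure $Q_{j-1}^{1-j}S_{j-1}\,d\sigma$. By \eqref{eq:umbilic} and $Q_{n-1}\ls J\ls Q_{j-1}$,
$$\int I_u^{\,n-j}\,d\tilde\sigma\ls e^{2\eps n}\,Q_{n-1}^{n-1}\,Q_{j-1}^{1-j}\ls e^{2\eps n}J^{n-j}.$$
Since $n-j\gr n/2$, we get $\int I_u\,d\tilde\sigma\ls e^{4\eps}J$. Put $\beta=e^{-2\eps}$. By \eqref{eq:dupin} and Jensen's inequality,
$$-F''(s_0)=\Big(\frac{Q_{j-1}}J\Big)^{j-1}\int\frac{d\tilde\sigma}{I_u}\gr\frac{\beta^2}{J(s_0)}.$$

Suppose that $J-\beta I$ attains its minimum over $[\tau,1-\tau]$ at an interior point $s_0$. Then so does $F-\beta I$, and hence
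$$0\ls F''(s_0)+\frac\beta{I(s_0)}\ls-\frac{\beta^2}{J(s_0)}+\frac\beta{I(s_0)}.$$
In this case the minimum is non-negative. At the endpoints $J-\beta I\gr-\beta I(\tau)$. Since $I(\tau)\ls Cn^{-1}\sqrt{\ln n}\,I(t)$, in both cases
$$J(t)\gr\beta(I(t)-I(\tau))\gr e^{-3\eps}I(t).$$
By \eqref{eq:umbilic} and H\"older's inequality,
$$Q_{n-1}(t)^{n-1}\gr e^{-\eps n}\Big(\int I_u(t)^j\,d\sigma\Big)^{\frac{n-1}j}\gr e^{-3\eps n}J(t)^{n-1},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zonoid}]
The two lemmas, \eqref{eq:surface} and $I(t)/t\ls C\sqrt L$ give $Q_n^n=I^ne^{O(\Err)}$ and $Q_{n-1}^{n-1}=I^{n-1}e^{O(\Err)}$. It remains to note that $Q_{n-1}^{n-1}=\int I_u^{n-1}\det A_u\,d\sigma$, and that $\det A_u=e^{O(\Err)}$ by Theorem~\ref{th:cov}.
\end{proof}

We shall integrate these estimates with the help of the following observation.

\begin{lemma}\label{lem:integrate}
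Let $N\gr n$, $0\ls a\ls N$ and $b\in\{n-1,n\}$. If $F(t)=I(t)^be^{O(\Err(n,L(t)))}$ on $(0,1)$, then
$$\int_0^1(1-t)^aF(t)\,dt=e^{O(\Err(n,\ln N))}\int_0^1(1-t)^aI(t)^b\,dt.$$
\end{lemma}

\begin{proof}
Put $s=t(1-t)$, so that $cs\ls I(t)\ls C\sqrt s$. The interval $[\frac1{4N},\frac1{2N}]$ shows that the integral on the right is at least $N^{-C_1n}$. Since $\Err(n,L)\ls n+2L$ and $n\gr n_0$, both $F$ and $I^b$ are at most $C^ns^{n/4}$. So, for a large constant $C_2$, the contribution of $\{s\ls N^{-C_2}\}$ to either integral is at most $\frac12N^{-C_1n}$. Outside this set, $L(t)\ls(C_2+1)\ln N$.
\end{proof}

Let $\Delta$ denote the $(n-1)$-dimensional volume of the convex hull of $n$ points. We use the affine Blaschke--Petkantschin formula \cite[Theorem~7.2.7]{SW} and substitute $b=b_u(t)$. For $N\gr n$ and any non-negative or integrable function $\Psi(u,x_1,\dots,x_n)$ this gives
\begin{equation}\label{eq:BP}
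\E\sum_u\Psi(u,X_1,\dots,X_n)=n!\,\omega_n\int_0^1(1-t)^{N-n}\int_{S^{n-1}}I_u(t)^{n-1}\,\E_{u,t}[\Delta\Psi]\,d\sigma(u)\,dt.
\end{equation}
Here the sum is over the unit normals $u$ of ${\rm aff}\{X_1,\dots,X_n\}$ for which $\langle X_i-X_1,u\rangle\ls0$ for all $i\ls N$. Under $\E_{u,t}$ the $n$ points are independent with law $\nu_{u,t}$.

The next identity is exact. A three-dimensional formula of this type appears in \cite{Aig}.

\begin{proposition}\label{prop:volume}
For every $N>n$,
$$\E|K_N|=(N-n)\binom Nn\int_0^1(1-t)^{N-n-1}|Z_t|\,dt.$$
\end{proposition}

\begin{proof}
The volume of $K_N$ is the sum over its facets of $\Psi=\langle x_1,u\rangle\Delta/n$. Expanding the determinant gives $\E_{u,t}\Delta^2=\frac n{(n-1)!}\det A_u(t)$. By \eqref{eq:BP} and \eqref{eq:dupin},
$$\E|K_N|=\binom Nn\int_0^1(1-t)^{N-n}\,n\omega_n\int\partial_th_t(u)\,S_{n-1}(t,u)\,d\sigma\,dt=\binom Nn\int_0^1(1-t)^{N-n}\frac{d|Z_t|}{dt}\,dt.$$
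Since $|Z_t|\to0$ at both endpoints, we may integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:volume}]
Apply Proposition~\ref{prop:volume} to $\mu$ and to $\gamma_n$, and compare the two integrals by Theorem~\ref{th:zonoid} and Lemma~\ref{lem:integrate}.
\end{proof}

\section{Radon partitions of random points}\label{s6}

In this section $k_0\ls k\ls m$ and $d=m-2$. Let
$$V=\Big\{\lambda\in\R^m:\sum\lambda_i=0\Big\},\qquad\mathcal C=\{\lambda\in V:\lambda_i\gr0\text{ for all }i>k\},$$
and let $\mathbb S$ be the unit sphere of $V$. For $m$ points $z_i$ in general position in $\R^d$, exactly two vectors $\pm\lambda\in\mathbb S$ satisfy $\sum\lambda_iz_i=0$. Their signs form the Radon partition of the points. We write $\chi(z_1,\dots,z_m)$ for the number of these two vectors that belong to $\mathcal C$.

Let $\nu$ be an isotropic log-concave measure on $\R^d\times\R$ with a smooth positive density $e^{-\psi}$. Let $Y_i=(Y_i',y_i)$, $i\ls m$, be independent with law $\nu$, and define
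$$\mathcal R(\nu)=\E\big[\,|{\rm conv}\{Y_1,\dots,Y_m\}|\;\chi(Y_1',\dots,Y_m')\big].$$

\begin{theorem}\label{th:radon}
We have $\mathcal R(\nu)=\mathcal R(\gamma_{m-1})\exp(O(mk^{-\alpha}))$.
\end{theorem}

Let $\xi_i$ be $(-1)^i$ times the determinant with columns $(1,Y_a')$, $a\ne i$. Then $\xi\in V$, $\sum\xi_iY_i'=0$, and the volume in the definition of $\mathcal R$ is $|\langle\xi,y\rangle|/(m-1)!$. The map $\lambda\mapsto\sum\lambda_iY_i'$ from $\mathbb S$ to $\R^d$ vanishes at $\pm\xi/|\xi|$. By the Cauchy--Binet formula, its Jacobian there is $|\xi|/\sqrt m$. The coarea (Kac--Rice) formula therefore gives
\begin{equation}\label{eq:KR}
\mathcal R(\nu)=\frac1{(m-1)!\sqrt m}\int_{\mathbb S\cap\mathcal C}g_\lambda(0)\;\E_\lambda\big[|\xi|^2|\langle\lambda,y\rangle|\big]\,d\lambda.
\end{equation}
Here $g_\lambda$ is the density of $\sum\lambda_iY_i'$. The conditional law $\Prob_\lambda$ has density proportional to $\exp(-\sum\psi(Y_i))$ on the subspace $W_\lambda=\{\sum\lambda_iY_i'=0\}$.

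\begin{lemma}\label{lem:det}
For every $\lambda\in\mathbb S$ we have $\E_\lambda[|\xi|^2|\langle\lambda,y\rangle|]=d!\,\exp(O(m^{0.95}))$.
\end{lemma}

\begin{proof}
Relabel the points so that $|\lambda_m|\gr|\lambda_{m-1}|$ are the two largest absolute values. Then $|\lambda_m|\gr m^{-1/2}$ and, since $\sum\lambda_i=0$, also $|\lambda_{m-1}|\gr m^{-3/2}$. On $W_\lambda$ the vector $\xi$ is a multiple of $\lambda$, so $|\xi_m|\ls|\xi|\ls\sqrt m|\xi_m|$.

Let $a\in\{m-1,m\}$. By \eqref{eq:ent} and \eqref{eq:slicing}, the density of $(Y_i)_{i\ne a}$ under $\Prob_\lambda$ with respect to $\nu^{\otimes(m-1)}$ is at most
\begin{equation}\label{eq:RN}
C^d|\lambda_a|^{-d}/g_\lambda(0)\ls m^{2m}.
\end{equation}

\emph{Upper bound.} By \eqref{eq:RN}, a function $F$ of $(Y_i)_{i\neq a}$ satisfies $\|F\|_{L^4(\Prob_\lambda)}\ls m^{2m/r}\|F\|_{L^r(\Prob)}$ for $r\gr4$. Taking $r=m\ln m$ gives $\|y_i\|_{L^4(\Prob_\lambda)}\ls Cm\ln m$ for all $i$. Next, $\xi_m$ is a signed sum of $m-1$ determinants of $d$ independent isotropic vectors. We write each of these as a product of successive distances and use \eqref{eq:conc}:
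$$\|\xi_m\|_{L^r(\Prob)}\ls m\prod_{l=1}^d(\sqrt l+Cr)\ls m\sqrt{d!}\,e^{C'r\sqrt m}.$$
We take $r=m^{1/4}$ and apply the Cauchy--Schwarz inequality.

\emph{Lower bound.} By Lemma~\ref{lem:grad}(i), part (ii) of that lemma applies on $W_\lambda$ with $B=10m^2$. So, if a subset of $W_\lambda$ meets every line of some fixed direction in length at most $s$, its $\Prob_\lambda$-measure is at most $Cm^2s$. Moving $y_m$ alone gives $\Prob_\lambda(|\langle\lambda,y\rangle|\ls s)\ls Cm^{5/2}s$.

For $i<m$ let $\delta_i$ be the distance from $Y_i'$ to the hyperplane through the points $Y_a'$, $a\ne i,m$. Consider the direction in $W_\lambda$ that moves $Y_i'$ by $\lambda_me_l$ and $Y_m'$ by $-\lambda_ie_l$. It leaves this hyperplane fixed. The event that $\delta_i\ls s$ and that the $l$-th coordinate of the unit normal is at least $d^{-1/2}$ in absolute value meets each such line in length at most $C\sqrt d\,s$. A union bound over $i$ and $l$ gives $\Prob_\lambda(\min_i\delta_i\ls s)\ls Cm^{9/2}s$. Hence, with $\Prob_\lambda$-probability at least $3/4$, the number $|\langle\lambda,y\rangle|$ and all the $\delta_i$ exceed $m^{-5}$.

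Now write
$$|\xi_m|=\prod_{i=2}^{m-1}{\rm dist}\big(Y_i',{\rm aff}\{Y_1',\dots,Y_{i-1}'\}\big).$$
The $i$-th factor is at least $\delta_i$, and it is the distance to a flat of codimension $l=m-i$. Call it small if it is less than $\sqrt l-m^{1/3}$. Under the product measure, given the preceding points, this has probability at most $e^{-cm^{1/3}}$ by \eqref{eq:conc}. By \eqref{eq:RN}, the $\Prob_\lambda$-probability that more than $m^{0.9}$ factors are small is at most
$$m^{2m}2^m\exp(-cm^{1/3+0.9})\ls1/4.$$
We use the bound $m^{-5}$ for the small factors and for those with $l\ls m^{0.9}$. Each of the others is at least $\sqrt l(1-m^{-0.1})$. Thus, with $\Prob_\lambda$-probability at least $1/2$, we have $|\xi_m|^2|\langle\lambda,y\rangle|\gr d!\exp(-Cm^{0.9}\ln m)$.
\end{proof}

Theorem~\ref{th:local} does not help when $\lambda$ has large coordinates. The next lemma shows that such $\lambda$ are rare enough in $\mathcal C$ to compensate for the larger density. Let $r=\lfloor\sqrt k\rfloor$, and let $\vartheta(\lambda)$ be the norm of $\lambda$ after its $r$ coordinates of largest absolute value have been deleted.

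\begin{lemma}\label{lem:spread}
If $\lambda$ is uniformly distributed in $\mathbb S\cap\mathcal C$, then for every $0<s\ls1$,
$$\Prob(\vartheta(\lambda)\ls s)\ls s^m\exp(Cmk^{-1/4}/s).$$
\end{lemma}

\begin{proof}
Let $U=\mathcal C\cap B_2^m$. For a set $T$ of $r$ indices let $U_T=\{\lambda\in U:\sum_{i\notin T}\lambda_i^2\ls s^2\}$. The probability in question is at most $\sum_T|U_T|/|U|$, with volumes taken in $V$.

Put $T'=\{1,\dots,k\}\setminus T$ and define a linear map $\Phi:V\to V$ by
$$(\Phi\lambda)_i=\frac{\lambda_i}m\quad(i\in T),\qquad(\Phi\lambda)_i=\frac{\lambda_i}s+\frac{{\bf 1}_{T'}(i)}{\#T'}\Big(\frac1s-\frac1m\Big)\sum_{a\in T}\lambda_a\quad(i\notin T).$$
It maps $\mathcal C$ into itself. It acts as $1/s$ on the subspace of $V$ where the coordinates in $T$ vanish, and as $1/m$ on the quotient. So $\det\Phi=m^{-r}s^{-(m-1-r)}$. For $\lambda\in U_T$,
$$|\Phi\lambda|\ls\frac1m+1+\frac1s\sqrt{\frac r{k-r}}\ls1+\frac{Ck^{-1/4}}s.$$
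Therefore $|U_T|\ls m^rs^{m-1-r}\exp(Cmk^{-1/4}/s)|U|$. There are at most $m^r$ sets $T$. Since $r\ln m\ls Cmk^{-1/4}$, the factor $m^{2r}s^{-1-r}$ is absorbed in the exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radon}]
We apply \eqref{eq:KR} and Lemma~\ref{lem:det} to $\nu$ and to $\gamma_{m-1}$. Since $m^{0.95}\ls mk^{-\alpha}$, it remains to show that the average of $(2\pi)^{d/2}g_\lambda(0)$ over $\mathbb S\cap\mathcal C$ is $\exp(O(mk^{-c}))$.

Use Lemma~\ref{lem:spread} with $s=1-C_1k^{-1/4}$, where $C_1$ is large. On at least half of $\mathbb S\cap\mathcal C$ we have $\max\lambda_i^2\ls1-\vartheta(\lambda)^2\ls2C_1k^{-1/4}$. The lower bound follows from Theorem~\ref{th:local}.

For the upper bound, \eqref{eq:slicing} gives $(2\pi)^{d/2}g_\lambda(0)\ls C_2^d$ for all $\lambda$, with $C_2>1$. If $\vartheta(\lambda)\gr1/C_2$, we bound $g_\lambda(0)$ by the maximum of the density of the sum with the $r$ largest terms removed. After normalization, the coefficients of this sum are at most $C_2/\sqrt r$. By Theorem~\ref{th:local} we have in both cases
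$$(2\pi)^{d/2}g_\lambda(0)\ls e^{Cmk^{-\alpha/4}}\max\{\vartheta(\lambda),1/C_2\}^{-d}.$$
By Lemma~\ref{lem:spread}, the average of the last factor is
$$1+\int_{1/C_2}^1d\,s^{-d-1}\,\Prob(\vartheta(\lambda)\ls s)\,ds\ls e^{Cmk^{-1/4}}.\qedhere$$
\end{proof}

\section{Face numbers: a recursion and its consequences}\label{s7}

Fix $N>n\gr k\gr k_0$. For $m\ls n$ let $\mu_m$ be the marginal of $\mu$ on the first $m$ coordinates, and for $m>n$ let $\mu_m=\mu\otimes\gamma_{m-n}$. All these measures are regular and isotropic.

Consider $N$ independent points with law $\mu_m$. Let $p_m$ be the probability that the first $k$ of them lie on a hyperplane that leaves all the points in one closed half-space. For $m<N$, general position shows that this is the probability that they span a face. In particular, $p_m=0$ for $m<k$, $p_m=1$ for $m\gr N-1$, and
$$\E f_{k-1}(K_N)=\binom Nkp_n,\qquad q(\mu;N,k)=1-p_n.$$
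Put $\pi_m=p_m-p_{m-2}$. Then
\begin{equation}\label{eq:telescope}
p_n=\sum_{\substack{k\ls m\ls n\\ m\equiv n\ (2)}}\pi_m,\qquad1-p_n=\sum_{\substack{n<m\ls N\\ m\equiv n\ (2)}}\pi_m.
\end{equation}
In the Gaussian case we write $p_m^\gamma$ and $\pi_m^\gamma$. The $\pi_m^\gamma$ correspond to the terms of the angle formula of \cite{AS}, and the next lemma replaces that formula. The function $\chi$ is the one from Section~\ref{s6}, with the points listed in increasing order of their indices.

\begin{lemma}\label{lem:count}
Let $k\ls m<N$ and let $P:\R^m\to\R^{m-2}$ be the coordinate projection. Let $x_1,\dots,x_N\in\R^m$ be such that both these points and their projections are in general position, and let $K$ be their convex hull. Consider
$$\sum_B\chi\big((Px_i)_{i\in B}\big),$$
where $B$ runs over the index sets of the facets of $K$ with $B\supseteq\{1,\dots,k\}$. This sum equals $2$ if $x_1,\dots,x_k$ span a face of $K$ and $Px_1,\dots,Px_k$ do not span a face of $PK$. Otherwise it equals $0$.
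\end{lemma}

\begin{proof}
We may assume that $x_1,\dots,x_k$ span a face of $K$, since otherwise the sum is empty. Let $T\ne\R^m$ be the tangent cone of $K$ at this face. Its facets are the cones $T_B=\{\sum_{i\in B}\lambda_ix_i:\lambda\in\mathcal C\}$. Let $\Pi=\ker P$. The term of the sum that corresponds to $B$ is the number of rays in $\Pi\cap T_B$. By general position, each such ray lies in the relative interior of $T_B$, and $\Pi$ crosses $T_B$ transversally. So the sum counts the rays in $\Pi\cap\partial T$.

If there is such a ray, then $\Pi$ meets ${\rm int}\,T$, and $\Pi\cap T$ is a two-dimensional convex cone other than $\Pi$. Its boundary $\Pi\cap\partial T$ consists of exactly two rays. Also $PT=\R^{m-2}$, so the projected points do not span a face.

If there is none, the connected symmetric set $\Pi\setminus\{0\}$ avoids $\partial T$. It cannot lie in ${\rm int}\,T$, so it avoids $T$. Then some supporting hyperplane of $T$ contains $\Pi$, and the projected points span a face.
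\end{proof}

\begin{theorem}\label{th:increments}
For all $k\ls m\ls N$,
$$\pi_m=\pi_m^\gamma\exp\big(O(\Err(m,\ln N)+mk^{-\alpha})\big).$$
\end{theorem}

\begin{proof}
If the projected points span a face, then so do the original ones. Hence, for $m<N$, the sum in Lemma~\ref{lem:count} has expectation $2\pi_m$. By symmetry and \eqref{eq:BP}, applied to $\mu_m$,
$$\pi_m=\frac{m!\,\omega_m}2\binom{N-k}{m-k}\int_0^1(1-t)^{N-m}\int_{S^{m-1}}I_u(t)^{m-1}\,\E_{u,t}[\Delta\chi]\,d\sigma(u)\,dt,$$
where $\chi$ is evaluated at the projected points. This also holds for $m=N$. Indeed, both normals are then counted in \eqref{eq:BP}. Moreover $\pi_N=1-p_{N-2}=\E\chi$, because the first $k$ of $N$ generic points in $\R^{N-2}$ fail to span a face exactly when some non-zero affine dependence lies in $\mathcal C$.

For almost every $u$, the map $P$ sends the hyperplane $\partial H^+_{u,t}$ onto $\R^{m-2}$. We can then choose affine coordinates $(Y',y)$ on this hyperplane in which $\nu_{u,t}$ is isotropic and $Y'$ is an invertible affine function of the projection. Since $\chi$ is affinely invariant, Theorem~\ref{th:radon} gives
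$$\E_{u,t}[\Delta\chi]=\sqrt{\det A_u(t)}\;\mathcal R(\gamma_{m-1})\,e^{O(mk^{-\alpha})}.$$
It remains to apply Theorem~\ref{th:zonoid} and Lemma~\ref{lem:integrate} in dimension $m$, which is allowed if we take $k_0\gr n_0$.
\end{proof}

Set $\eps=C(\Err(n,\ln N)/n+k^{-\alpha})$, with $C$ large. The function $\Err(m,L)$ increases in $m$, while $\Err(m,L)/m$ decreases. Thus Theorem~\ref{th:increments} and \eqref{eq:telescope} give
\begin{equation}\label{eq:compare}
|\ln\pi_m-\ln\pi_m^\gamma|\ls\eps\max\{m,n\}\quad(k\ls m\ls N),\qquad|\ln p_n-\ln p_n^\gamma|\ls\eps n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:faces}]
Let $k=j+1$. If $k\ls k_0+\sqrt{n/\ln N}$, then both expectations lie between $1$ and $N^k$, and $k\ln N\ls C\Err(n,\ln N)$. Otherwise $nk^{-\alpha}\ls n^{1-\alpha/2}(\ln N)^{\alpha/2}$, and \eqref{eq:compare} gives the result with $\alpha/2$ in place of $\alpha$.
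\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:missing}]
Write $q_m=1-p_m$ and $q_m^\gamma=1-p_m^\gamma$. We claim that
\begin{equation}\label{eq:finner}
q_m^\gamma\ls(q_n^\gamma)^{m/n}\qquad(m\gr n).
\end{equation}
The $m\times N$ Gaussian matrix of the points has independent rows. If the first $k$ columns do not span a face, the same is true when only $n$ cyclically consecutive rows are kept. There are $m$ such sets of rows, and each row belongs to $n$ of them. By Finner's generalized H\"older inequality \cite{Fin}, the probability that all these $m$ events occur is at most the product of the $n$-th roots of their probabilities. This proves \eqref{eq:finner}.

Let $q_n^\gamma=e^{-\theta n}$. If $\theta\ls2\eps$, then $q_n\ls1\ls e^{2\eps n}q_n^\gamma$. If $\theta>2\eps$, we use $\pi_m^\gamma\ls q_{m-2}^\gamma$ together with \eqref{eq:telescope}, \eqref{eq:compare} and \eqref{eq:finner}:
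$$q_n\ls\sum_{i\gr0}e^{\eps(n+2+2i)-\theta(n+2i)}\ls\frac{e^{\eps(n+2)}}{1-e^{-2\eps}}\,q_n^\gamma\ls e^{C\eps n}q_n^\gamma.$$
The last step uses $\eps n\gr\ln n$.

For the lower bound we keep only the terms with $m\ls3n$. By \eqref{eq:compare} and \eqref{eq:finner},
$$q_n\gr e^{-3\eps n}(q_n^\gamma-q_{3n}^\gamma)\gr e^{-3\eps n}q_n^\gamma\big(1-(q_n^\gamma)^2\big)\gr e^{-3\eps n}q_n^\gamma\,p_n^\gamma.$$
This suffices if $p_n^\gamma\gr\frac12e^{-\eps n}$. Otherwise $p_n\ls\frac12$ by \eqref{eq:compare}, and then $q_n\gr\frac12\gr\frac12q_n^\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DT}]
Let $k=\lfloor\rho n\rfloor$. By Theorem~\ref{th:missing} and \eqref{eq:DT}, the expected number of $k$-sets that do not span a face is at most $e^{-c(\delta,\rho)n+o(n)}$, uniformly in $\mu$. If there is no such set, then all smaller sets also span faces, because $K_N$ is almost surely simplicial.
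\end{proof}

\begin{remark}\label{rem:sharp}
Universality fails on the exponential scale. Let $N=\lfloor e^n\rfloor$. The estimates for the Gaussian example in \cite[Section~5]{BGP} give $1-\E[\gamma_n(G_{N-1})]\ls e^{-cn}$, and so $\E f_0(G_N)\ls e^{-cn}N$. For the uniform measure on the Euclidean ball, the threshold is at $\ln N\sim\frac n2\ln n$ by \cite{BCGTT}, and so $\E f_0(K_N)=(1-o(1))N$.
\end{remark}

\begin{note*}
Our theorems concern expectations. By Markov's inequality they give upper bounds for $f_j(K_N)$ and $|K_N|$ with high probability, but we have not proved matching lower bounds in probability. We have also made no attempt to optimize $\alpha$. It would be interesting to know whether $\Err(n,\ln N)$ can be replaced by $\ln N$ in Theorems~\ref{th:faces} and~\ref{th:volume}.
\end{note*}

\footnotesize
\medskip
\noindent{\bf Keywords:} random polytopes, log-concave measures, face numbers, universality, neighborliness, lift zonoid.

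\smallskip
\noindent{\bf 2020 MSC:} Primary 60D05; Secondary 52A22, 52A23, 52A39, 52B05.

\end{document}
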